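\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\W}{\mathbb{W}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\DeclareMathOperator{\End}{End}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{introtheorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Ordinary Triple Points on Surfaces of Large Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider how many ordinary triple points a complex surface of degree $d$ in
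$\P^3$ can have. The Miyaoka--Wahl inequality allows asymptotically at most
$\frac{2}{27}d^3$. By passing through an abelian threefold with an action of the
Hessian reflection group, we construct surfaces of arbitrarily large degree with
$\frac{5}{72}d^3-O(d^2)$ ordinary triple points and no other singularities. This
is $\frac{15}{16}$ of the upper bound. The singular points of these surfaces are
counted exactly, and the same asymptotic lower bound is obtained for almost all
degrees divisible by four.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A singular point of a complex surface in $\P^3$ is an ordinary triple point when
its projectivized tangent cone is a smooth plane cubic. After the nodes, these
are the simplest of the ordinary multiple points, and the first to impose
conditions on the canonical system. As with nodes, it is a classical problem to
decide how many of them a surface can carry. Let $\mu_3(d)$ denote the largest
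number of singular points on a surface of degree $d$ whose only singularities are
ordinary triple points. These numbers were studied systematically by Endra\ss,
Persson, and Stevens in \cite{EPS}, where one finds $\mu_3(5)=5$, $\mu_3(6)=10$,
and $16\le\mu_3(7)\le17$.

\smallskip

Upper bounds come from the class formula, from Varchenko's semicontinuity of the
spectrum \cite{Var}, and from Miyaoka's inequality \cite{Miy} as extended by Wahl
\cite{Wahl}. The last is the strongest in large degree, and gives
\begin{equation}\label{upper}
\mu_3(d)\le\tfrac{2}{27}\,d(d-1)^2\qquad(d\ge7);
\end{equation}
see \cite{EPS}. Lower bounds are more elusive. A triple point imposes seven
conditions, so a count of parameters predicts only about $d^3/42$ of them, and
any better example must be very special. Such an example need only be found once:
pulling back by a general endomorphism of $\P^3$ preserves the ratio of the
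number of triple points to $d^3$. Stagnaro's surface of degree nine with $39$
triple points \cite{Sta}, for instance, gives a ratio of about $0.053$, to be
compared with $\frac{2}{27}\approx0.074$.

\smallskip

In the present article, we reach the ratio $\frac{5}{72}\approx0.069$ in the
limit. We know of no earlier construction which reaches $\frac1{16}$. Our result
determines $\limsup\mu_3(d)/d^3$ up to a factor of $\frac{16}{15}$. It does not
determine this constant exactly, and whether \eqref{upper} is asymptotically
sharp remains open.

\smallskip

Our method belongs to a long tradition. B.~Segre \cite{Segre} produced nodes by
pulling back a surface tangent to the branch locus of a covering, and Hirano
\cite{Hir} iterated coverings to obtain plane curves with many cusps. Chmutov's
nodal surfaces \cite{Chm}, and the variants due to Labs \cite{Labs}, use the
self-maps of the quotient of an algebraic torus by a Weyl group. We use instead
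the self-maps of the quotient of an abelian threefold by a complex reflection
group, which are higher dimensional Latt\`es maps (compare \cite{Mil}). All the
reflections in our group have order three, and this is what makes it suited to
triple points.

\smallskip

To be more precise, the plane cubics
\[
x^3+y^3+3axy-3b_1x-3b_2y+c=0
\]
are parametrized, up to scaling, by the weighted projective space
$\W=\P(1,2,2,3)$. This space is the quotient of an abelian threefold $A$ by the
Hessian group of order $648$, and the branch divisor is the discriminant
$\Delta$ of the family. We exhibit a surface of weighted degree four which
osculates $\Delta$ at one point and passes through the point where three sheets
of $\Delta$ cross. Its preimage $D$ in $A$ has $240$ ordinary triple points,
while $D^3=3456$. The ratio $\frac{240}{3456}=\frac5{72}$ is then carried to
$\P^3$ by means of the endomorphisms of $A$. The following statement combines
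Theorem~\ref{main} and Corollary~\ref{asymptotic}.

\begin{introtheorem}
Let $\mu_3(d)$ be as above.
\begin{enumerate}[(i)]
\item Suppose $N=m^2+mn+n^2$ is prime to $3$, where $m,n\in\Z$, and let $k$ be a
positive integer. There is a surface of degree $4Nk$ in $\P^3$ whose singular
locus consists of exactly
\[
k^3\left(4N^2(N-1)+\tfrac49(N-1)^3\right)
\]
ordinary triple points.
\item For every $\epsilon>0$, the multiples $d$ of four which satisfy
$\mu_3(d)\ge(\frac5{72}-\epsilon)d^3$ have density one among all multiples of
four. In particular,
\[
\frac5{72}\le\limsup_{d\to\infty}\frac{\mu_3(d)}{d^3}\le\frac2{27}.
\]
\end{enumerate}
\end{introtheorem}

The relation between this family of cubics and a complex crystallographic group
is not new. It is an instance of the parabolic structures of Couwenberg, Heckman,
and Looijenga \cite{CHL}, and the group occurs in the work of Goryunov and Kerner
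on symmetries of the singularity $P_8$ \cite{GK}. We derive what we need from an
explicit formula, so that the reader need not consult these sources.

\smallskip

The article is organized as follows. Section~2 fixes notation and compares the
singularities of a divisor with those of its pull-back to a branched cover. In
Section~3, we describe the discriminant $\Delta$. The abelian threefold is
constructed in Section~4, and Section~5 is devoted to the divisor $D$. In
Section~6, we pass from $A$ to $\P^3$ and count the resulting triple points. The
final section draws the asymptotic consequences.

\section{Divisors on Branched Covers}

We work over $\C$ throughout, and $\omega$ is a primitive cube root of unity.
Set $V=\C^4\setminus\{0\}$, with coordinates $(a,b_1,b_2,c)$ of weights
$(1,2,2,3)$, and let $\W=V/\C^*$. The following facts are standard; see
\cite{Dol}. The smooth locus of $\W$ is the image of the locus where $\C^*$ acts
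freely, and is simply connected. Every effective Weil divisor $Z$ on $\W$ is
defined by a weighted homogeneous polynomial $h$. Further,
\[
K_{\W}=\O(-8),\qquad \O(1)^3=\tfrac1{12},\qquad H^2(\W,\C)=\C.
\]
We write $\hat Z\subset V$ for the cone over $Z$, and say $Z$ is
\emph{quasi-smooth} at a point if $dh\neq0$ along the corresponding orbit in $V$.
At a smooth point of $\W$, this just means that $Z$ is smooth. Recall also that
Weil divisors may be pulled back along finite surjective maps of normal
varieties.

\smallskip

Three classical results will be used without proof. For the first two, see
\cite{SGA}; the third is read off from the classification of Shephard and Todd
\cite{ST}.

\begin{itemize}
\item \emph{Purity of the branch locus.} A finite surjective map from a normal
variety to a smooth variety which is unramified in codimension one is \'etale.
\item \emph{Abhyankar's lemma.} In characteristic zero, the ramification index of
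a prime divisor in the compositum of two finite covers is the least common
multiple of the indices of its images in the two covers.
\item The only finite irreducible subgroup of $\mathrm{GL}_3(\C)$ generated by
reflections of order three is, up to conjugacy, the \emph{Hessian group}
$G_{25}$. It has order $648$, contains the scalar $\omega$, and is generated by
three reflections with independent reflecting hyperplanes. The cyclic subgroups
generated by its reflections are all conjugate.
\end{itemize}

\begin{definition}
Let $\Delta$ be a prime divisor on $\W$. A \emph{uniformization} of
$(\W,\Delta)$ is a finite Galois cover $\pi:A\to\W$ by a smooth variety, whose
ramification index is three along each prime divisor over $\Delta$, and one along
all other prime divisors.
\end{definition}

\begin{proposition}\label{local}
Suppose $\pi:A\to\W$ is a uniformization of $(\W,\Delta)$ with group $G$. Let
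$Z=\{h=0\}$ be a divisor on $\W$, let $p$ be a point of $\pi^*Z$, and set
$P=\pi(p)$.
\begin{enumerate}[(i)]
\item If $\pi^*Z$ is smooth at $p$, then $Z$ is quasi-smooth at $P$. The converse
holds when $P\notin\Delta$.
\item Suppose that near a point $v\in V$ over $P$ there is a holomorphic vector
field $\theta$, tangent to $\hat\Delta$, with $(\theta h)(v)\ne0$. Then $\pi^*Z$
is smooth at $p$.
\item Suppose $\W$ is smooth at $P$, and $\Delta=\{u_1\cdots u_r=0\}$ in local
coordinates $u_1,u_2,u_3$ centered at $P$. Then there are local coordinates
$w_1,w_2,w_3$ at $p$ with $u_j=w_j^3$ for $j\le r$, and $u_j=w_j$ for $j>r$. The
stabilizer $G_p\cong(\Z/3)^r$ acts by multiplying $w_1,\dots,w_r$ by cube roots
of unity.
\end{enumerate}
\end{proposition}

\begin{proof}
As $A$ is smooth, the divisor $\pi^*\{a=0\}$ defines a line bundle $L$. The
coordinates on $\W$ pull back to sections of $L,L^2,L^2,L^3$ without a common
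zero. These give a finite map $\hat\pi:\hat A\to V$, where $\hat A$ is the
complement of the zero section in $L^{-1}$. Over the smooth locus of $\W$, it is
the base change of $\pi$. By purity, $\hat\pi$ is therefore \'etale over
$V\setminus\hat\Delta$. Now $\pi^*Z$ is smooth at $p$ if and only if
$d(h\circ\hat\pi)\ne0$ over $p$, and (i) follows from the chain rule.

\smallskip

In (ii), the field $\theta$ lifts to $\hat A$ wherever $\hat\pi$ is \'etale. At a
general point over $\hat\Delta$, the map is given by $u=w^3$ in a transverse
coordinate, and $u\,\partial_u=\frac13w\,\partial_w$. Thus $\theta$ lifts outside
a set of codimension two, and hence everywhere. Applying the lift to
$h\circ\hat\pi$ shows that $d(h\circ\hat\pi)\ne0$.

\smallskip

For (iii), let $B\to(\W,P)$ be the germ of a cover given by the stated formulas.
Consider the normalization of a component of the fiber product of $B$ and
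$(A,p)$. By Abhyankar's lemma, it is unramified in codimension one over both
factors. Both are smooth, so it is isomorphic to each of them by purity. Since
$\pi$ is Galois, $G_p$ is the group of deck transformations of this germ.
\end{proof}

\section{The Discriminant of a Family of Plane Cubics}

To each point of $V$, we associate the plane cubic
\[
F=x^3+y^3+3axy-3b_1x-3b_2y+c=0.
\]
It meets the line at infinity in three distinct points, so it is reduced and all
of its singular points lie in the affine plane. Solving $F=F_x=F_y=0$, we see it
is singular at $(x,y)$ exactly when $(a,b_1,b_2,c)$ is equal to
\[
\kappa(a,x,y)=(a,\ x^2+ay,\ y^2+ax,\ 2x^3+2y^3+3axy).
\]
The singularity is a node unless $4xy=a^2$. The formula defines a finite morphism
$\kappa:\P^2\to\W$. From now on, $\Delta$ denotes its image, the
\emph{discriminant} of the family.

\begin{example}[Reducible cubics]\label{reducible}
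For $\zeta^3=1$, set $\ell_\zeta=\zeta x+\zeta^{-1}y-a$, so that
\[
\ell_1\ell_\omega\ell_{\omega^2}=x^3+y^3+3axy-a^3.
\]
A line contained in $F=0$ must have an equation $\zeta x+\zeta^{-1}y=t$. On this
line $x^3+y^3=t^3-3txy$, and so $F$ restricts to a polynomial of degree two
unless $t=a$. Hence the line is $\ell_\zeta=0$, and
$F=\ell_1\ell_\omega\ell_{\omega^2}-3\lambda\ell_\zeta$ for some constant
$\lambda$. The reducible cubics thus form the three curves
\[
R_\zeta=\{(a:\lambda\zeta:\lambda\zeta^{-1}:3a\lambda-a^3)\}\subset\W.
\]
Take $a=1$. The residual conic is smooth for $\lambda\ne0$, and it meets the line
where $xy=1-\lambda$. This gives two distinct points unless $\lambda=\frac34$.
For $\lambda\neq0,\frac34$, the singularities of the cubic are therefore two
nodes. At $\lambda=0$, the three curves $R_\zeta$ meet in the point
\[
P_3=(1:0:0:-1),
\]
where the cubic is a triangle.
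\end{example}

\begin{proposition}\label{equation}
The prime divisor $\Delta$ has degree twelve, and is defined by $I^3-J^2$, where
\begin{align*}
I&=a^4-8ac+16b_1b_2,\\
J&=a^6+20a^3c-8c^2-72a^2b_1b_2+32(b_1^3+b_2^3).
\end{align*}
\end{proposition}

\begin{proof}
A cubic with two singular points is reducible, so $\kappa$ is birational onto
$\Delta$ by Example~\ref{reducible}. As $\kappa^*\O(1)=\O(1)$, we get
$\Delta\cdot\O(1)^2=1$, and $\Delta$ has degree twelve. Write $s=x^3+y^3$ and
$q=xy$. After composing with $\kappa$, we have
\[
c=2s+3aq,\qquad b_1b_2=q^2+as+a^2q,\qquad
b_1^3+b_2^3=s^2-2q^3+3asq+6a^2q^2+a^3s.
\]
Substitution gives $I\circ\kappa=(a^2-4q)^2$ and $J\circ\kappa=(a^2-4q)^3$. Thus
$I^3-J^2$ is a nonzero form of degree twelve vanishing on $\Delta$.
\end{proof}

\begin{example}[Hesse cubics]
The forms $I$ and $J$ are the classical invariants of the cubic, up to constants.
When $b_1=b_2=0$, the equation of $\Delta$ factors as
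\begin{equation}\label{hesse}
(a^4-8ac)^3-(a^6+20a^3c-8c^2)^2=-64\,c\,(c+a^3)^3.
\end{equation}
The cube on the right side will be the source of the triple ramification in
Section~4.
\end{example}

We shall also need the local shape of $\Delta$. By the \emph{stratum} through a
point of $\hat\Delta$, we mean the set of nearby points whose cubics have the
same number and types of singularities.

\begin{proposition}\label{strata}
Suppose the cubic attached to $v\in\hat\Delta$ has only nodes, or has an ordinary
cusp. Then the stratum through $v$ is smooth, and each of its tangent vectors at
$v$ extends to a local vector field tangent to $\hat\Delta$. If there are $r$
nodes and $a\ne0$, then $\Delta$ has normal crossings with $r$ branches at the
image of $v$.
\end{proposition}

\begin{proof}
The derivatives of $F$ with respect to $c,b_1,b_2$ span $1,x,y$. These functions
span the direct sum of the Tjurina algebras of the singular points. Indeed, a
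cubic has at most three nodes and three nodes are never collinear, while a
cuspidal cubic has a single singular point with a Tjurina algebra of length two.
The family is therefore a simultaneous versal deformation of the singular points,
even when $a$ is held fixed. It follows (see \cite{Loo}) that the discriminant is
locally the product of a smooth factor with either $\{u_1\cdots u_r=0\}\subset
\C^r$ or a cuspidal curve in $\C^2$. The stratum is the smooth factor, and both
claims follow.
\end{proof}

\section{Uniformization by an Abelian Threefold}

We now produce a cover of $\W$ branched along $\Delta$. The first step is an
explicit map from $(\P^1)^3$. Let $s_1,s_2,s_3$ be affine coordinates on the
three factors, and abbreviate
\[
u=s_1s_2s_3,\qquad \sigma_1=s_1^3+s_2^3+s_3^3,\qquad
\sigma_2=s_1^3s_2^3+s_2^3s_3^3+s_3^3s_1^3.
\]
Set also $\Pi=(s_1^3-1)(s_2^3-1)(s_3^3-1)=\sigma_1-\sigma_2+u^3-1$.

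\begin{proposition}\label{psi}
The formulas
\begin{align*}
a&=1+u, & b_1&=s_1s_2^2+s_2s_3^2+s_3s_1^2,\\
c&=\sigma_1+\sigma_2-1+3u+3u^2-u^3, & b_2&=s_1^2s_2+s_2^2s_3+s_3^2s_1
\end{align*}
define a finite morphism $\psi:(\P^1)^3\to\W$ with $\psi^*\O(1)=\O(1,1,1)$.
Furthermore,
\[
(I^3-J^2)\circ\psi=-64\,\Pi\,\bigl(\Pi+(1-u)^3\bigr)^3.
\]
\end{proposition}

\begin{proof}
We regard $a,b_1,b_2,c$ as sections of $\O(1,1,1)$ raised to the powers
$1,2,2,3$. Expanding gives
\begin{equation}\label{symmetric}
b_1b_2=\sigma_2+u\sigma_1+3u^2,\qquad
b_1^3+b_2^3=\sigma_1\sigma_2+6u\,b_1b_2-9u^3.
\end{equation}
Suppose the four sections vanish at a point where all the $s_i$ are finite. Then
$u=-1$, and the vanishing of $c$ and of the expressions \eqref{symmetric} reads
\[
\sigma_1+\sigma_2=0,\qquad \sigma_1-\sigma_2=3,\qquad \sigma_1\sigma_2=-9.
\]
These equations are inconsistent. Suppose next that the sections vanish at a
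point where some $s_i$ is infinite. Since $a=0$, another coordinate must be zero.
Permuting the factors at most interchanges $b_1$ and $b_2$, so we may assume
$s_1=\infty$ and $s_2=0$. On this line, $b_1$ restricts to the section $s_3$ of
$\O(2)$, and $c$ restricts to the section $1+s_3^3$ of $\O(3)$. These have no
common zero. Hence $\psi$ is a morphism, and it is finite because $\O(1,1,1)$ is
ample.

\smallskip

Now put $\delta=\sigma_1-\sigma_2$. Using \eqref{symmetric}, we find
\begin{align*}
I\circ\psi&=-8(1-u)\delta+9-12u+6u^2-12u^3+9u^4,\\
J\circ\psi&=-8\delta^2+(36-60u+60u^2-36u^3)\delta\\
&\qquad-27+54u-45u^2+36u^3-45u^4+54u^5-27u^6.
\end{align*}
Since $\Pi=\delta+u^3-1$, these may be rewritten as
\[
I\circ\psi=(1-u)^4-8(1-u)\Pi,\qquad
J\circ\psi=(1-u)^6+20(1-u)^3\Pi-8\Pi^2.
\]
The last assertion is now \eqref{hesse}, with $1-u$ and $\Pi$ in place of $a$ and
$c$.
\end{proof}

\begin{theorem}\label{uniformization}
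There is a uniformization $\pi:A\to\W$ of $(\W,\Delta)$ in which $A$ is an
abelian threefold, and the Galois group $G$ fixes the origin and acts on the
tangent space there as $G_{25}$. In particular, $\Z[\omega]$ acts on $A$ by
scalar endomorphisms commuting with $G$.
\end{theorem}

\begin{proof}
Let $E$ be the elliptic curve $\tau^3=s^3-1$. The map $s:E\to\P^1$ is totally
ramified over the cube roots of unity. Let $\pi_0:E^3\to\W$ be the composite of
$E^3\to(\P^1)^3$ with $\psi$, and put $H=\pi_0^*\O(1)$. Since $\Pi$ pulls back to
a cube, Proposition~\ref{psi} shows that $\pi_0^*\Delta=3M$ for an effective
divisor $M\equiv4H$. The ramification divisor of $\pi_0$ then contains
$3M-M_{\mathrm{red}}\ge2M$. On the other hand, it is numerically equivalent to
$-\pi_0^*K_{\W}=8H\equiv2M$. An effective and numerically trivial divisor is
zero, so $M$ is reduced and the ramification divisor is exactly $2M$. In other
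words, $\pi_0$ has the ramification indices required of a uniformization.

\smallskip

Let $A'\to\W$ be the normalization of $\W$ in the Galois closure of $\pi_0$. By
Abhyankar's lemma, $A'\to E^3$ is unramified in codimension one. It is then
\'etale by purity, and $A'$ is an abelian threefold. The elements of the Galois
group which act on $A'$ by translations form a normal subgroup. Dividing by it,
we obtain a uniformization $\pi:A\to\W$ by an abelian threefold, whose group $G$
acts faithfully on the space $T$ of global vector fields on $A$.

\smallskip

The inertia group of a prime divisor over $\Delta$ is generated by an element of
order three which fixes this divisor pointwise, and so acts on $T$ as a
reflection. Let $G'$ be the normal subgroup generated by these elements. The
cover $A/G'\to\W$ is unramified in codimension one, and hence is \'etale over the
smooth locus of $\W$. That locus is simply connected, so $G'=G$. Next, we have
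\[
\End_G(T)\cong H^{1,1}(A)^G\subseteq H^2(A,\C)^G=H^2(\W,\C)=\C.
\]
Thus $T$ is irreducible, and we conclude that $G=G_{25}$.

\smallskip

It remains to find a fixed point. Choose three reflections generating $G$, with
independent hyperplanes. Each generates a conjugate of an inertia group, so it
fixes pointwise a translate of an abelian surface $B_i\subset A$ tangent to its
hyperplane. The map $A\to\prod_iA/B_i$ is an isogeny, and in particular is
surjective. The three translates therefore have a common point, which we take as
the origin. The last statement holds because $G_{25}$ contains the scalar
$\omega$.
\end{proof}

We fix this uniformization for the rest of the article.

\section{Geometry of an Osculating Quartic}

Proposition~\ref{local} suggests two ways for a smooth surface in $\W$ to acquire
triple points on $A$. It may agree with a smooth sheet of $\Delta$ to second
order, or it may pass through the point $P_3$ where three sheets cross. Both can
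be arranged in degree four. Let $S\subset\W$ be the surface defined by
\[
g=b_1^2-b_1b_2+b_2^2+a^2(b_1+b_2)-a^4-ac,
\]
and set $P_1=\kappa(1,1,1)=(1:2:2:7)$.

\begin{theorem}\label{quartic}
The singular points of $D=\pi^*S$ are precisely the points over $P_1$ and $P_3$,
and each is an ordinary triple point. For $r=1,3$, the stabilizer of a point over
$P_r$ is $(\Z/3)^r$, acting as in Proposition~\ref{local}(iii).
\end{theorem}

\begin{proof}
First note that $S$ is quasi-smooth. Indeed, $\partial g/\partial c=0$ forces
$a=0$; the derivatives in $b_1$ and $b_2$ then force $b_1=b_2=0$; and the
derivative in $a$ forces $c=0$. By Proposition~\ref{local}(i), $D$ is smooth over
$\W\setminus\Delta$.

\smallskip

To study $S\cap\Delta$, we restrict $g$ to three loci. Writing $\xi=x-a$ and
$\eta=y-a$, direct substitution gives
\begin{equation}\label{onplane}
g\circ\kappa=a(\xi^3+\eta^3)+\xi^4-\xi^2\eta^2+\eta^4.
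\end{equation}
At a singular point of this plane quartic, both $\xi^3+\eta^3$ and
$\xi^4-\xi^2\eta^2+\eta^4$ vanish. The latter divides $\xi^6+\eta^6$, so
$\xi=\eta=0$. Thus the quartic is smooth away from $(1:1:1)$.

\smallskip

Second, parametrize the conic $4xy=a^2$ by $(a,x,y)=(2,s,s^{-1})$, and put
$t=s+s^{-1}$. Then $\xi+\eta=t-4$ and $\xi\eta=5-2t$, and \eqref{onplane} becomes
\[
\varphi(t)=t^4-6t^3+4t^2+30t-47,\qquad \varphi'(t)=2(t+1)(2t-5)(t-3).
\]
The values of $\varphi$ at $-1,\frac52,3,2,-2$ are
$-66,-\frac{27}{16},-2,-3,-27$, respectively. Hence $\varphi$ has four distinct
roots different from $\pm2$, and $g\circ\kappa$ has eight distinct zeros on the
conic. By B\'ezout's theorem, these are all of its zeros there, and they are
simple.

\smallskip

Third, in the notation of Example~\ref{reducible}, we have
\begin{equation}\label{onlines}
g|_{R_1}=\lambda(\lambda-a^2),\qquad
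g|_{R_\omega}=g|_{R_{\omega^2}}=-2\lambda(\lambda+2a^2).
\end{equation}
All of the zeros lie in the chart $a=1$. They are simple, and none is at
$\lambda=\frac34$.

\smallskip

Now consider a point of $S\cap\Delta$ other than $P_1$ and $P_3$. By
\eqref{onlines}, its cubic is irreducible with one node, irreducible with a cusp,
or reducible with two nodes. The three computations above show, in these
respective cases, that $dg$ does not vanish on the tangent space to the stratum.
Propositions~\ref{strata} and~\ref{local}(ii) then imply that $D$ is smooth over
this point.

\smallskip

The point $P_1$ lies on none of the $R_\zeta$, and its cubic has a single node,
at $(1,1)$. Work in the chart $a=1$. The map $(x,y)\mapsto(x^2+y,y^2+x)$ has
Jacobian determinant $3$ at $(1,1)$. We may therefore invert it, and regard $\xi$
and $\eta$ as functions of $(b_1,b_2)$. Together with
\[
u_1=c-2x^3-2y^3-3xy,
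\]
they are local coordinates at $P_1$ in which $\Delta=\{u_1=0\}$. By
\eqref{onplane}, we have
\[
g=-u_1+\xi^3+\eta^3+\xi^4-\xi^2\eta^2+\eta^4.
\]
According to Proposition~\ref{local}(iii), a local equation for $D$ is obtained
by setting $u_1=w_1^3$. Its leading form is the smooth cubic
$-w_1^3+\xi^3+\eta^3$.

\smallskip

Finally, choose coordinates at $P_3$ with $\Delta=\{u_1u_2u_3=0\}$. The
coordinate axes parametrize the cubics which retain two of the three nodes, so
they are the curves $R_\zeta$. By \eqref{onlines}, $g$ vanishes simply along each
of them. Thus $g=\gamma_1u_1+\gamma_2u_2+\gamma_3u_3+\cdots$ with every
$\gamma_j\ne0$, and the leading form of the equation of $D$ is the smooth cubic
$\gamma_1w_1^3+\gamma_2w_2^3+\gamma_3w_3^3$. In both cases, the stabilizer is
given by Proposition~\ref{local}(iii).
\end{proof}

\begin{remark}
There are $648/3+648/27=240$ triple points on $D$, and
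$D^3=648\cdot4^3/12=3456$. The equation of $S$ is easy to recover from the proof:
near $P_1$, the discriminant is the graph of a function $c=c(b_1,b_2)$, and $S$
is the graph of its Taylor polynomial of order two.
\end{remark}

\section{Construction of the Surfaces and Computations}

Fix $\alpha\in\Z[\omega]$ whose norm $N=\alpha\bar\alpha$ is prime to three, and
a positive integer $k$. We pass from $D$ to a surface in $\P^3$ in two steps.

\smallskip

\noindent
{\bfseries Step 1.} Multiplication by $\alpha$ is an \'etale endomorphism of $A$
of degree $N^3$. As it commutes with $G$, it descends to a finite map
$\phi:\W\to\W$ with $\phi\circ\pi=\pi\circ\alpha$. Set $Z=\phi^*S$.

\smallskip

\noindent
{\bfseries Step 2.} Choose general forms of degrees $k,2k,2k,3k$ in four
variables. They have no common zero in $\P^3$, and so define a finite map
$\rho:\P^3\to\W$. Set $X=\rho^*Z$.

\begin{proposition}\label{count}
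The divisor $Z$ has degree $4N$. It is quasi-smooth except at
\[
\frac{N^2(N-1)}{3}+\frac{(N-1)^3}{27}
\]
points. These are smooth points of $\W$, and ordinary triple points of $Z$.
\end{proposition}

\begin{proof}
We have $\pi^*Z=\alpha^*D$ and $(\alpha^*D)^3=N^3D^3$, which gives the degree.
Since $\alpha$ is \'etale, the singular points of $\alpha^*D$ are the preimages
of those of $D$, and they are ordinary triple points. By
Proposition~\ref{local}(i), $Z$ is quasi-smooth away from their images.

\smallskip

Fix a point $p$ over $P_r$, where $r=1$ or $3$. The $G$-orbits in
$\alpha^{-1}(G\cdot p)$ correspond to the $G_p$-orbits in $\alpha^{-1}(p)$, with
the same stabilizers. The fiber $\alpha^{-1}(p)$ has $N^3$ points, and $G_p$ is a
$3$-group, so there is a fixed point in this fiber. Translation by it identifies
$\alpha^{-1}(p)$ equivariantly with $\ker\alpha\cong\Lambda/\alpha\Lambda$, where
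$\Lambda$ is the period lattice of $A$.

\smallskip

Now $\Lambda$ is a free $\Z[\omega]$-module of rank three, and
$\Lambda\otimes_{\Z[\omega]}\C$ is the tangent space of $A$. After inverting $3$,
the lattice splits into eigenspaces for $G_p\cong(\Z/3)^r$. Since $3$ is
invertible modulo $\alpha$, we obtain
\[
\alpha^{-1}(p)\cong(\Z[\omega]/\alpha)^3,
\]
where $G_p$ multiplies the first $r$ coordinates by cube roots of unity. As
$\omega-1$ is a unit modulo $\alpha$, the stabilizer of a point is the product of
those factors of $G_p$ for which the corresponding coordinate is zero. In
particular, there are $N^{3-r}(N-1)^r/3^r$ free orbits. Along these, $\pi$ is
\'etale. Their images are therefore smooth points of $\W$ and ordinary triple
points of $Z$.

\smallskip

It remains to see that the other orbits give smooth points of $Z$. At a point of
such an orbit, choose coordinates $w_1,w_2,w_3$ in which the stabilizer acts
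linearly, multiplying $w_1,\dots,w_l$ by cube roots of unity for some $l\ge1$.
Then $\W$ is smooth at the image, with coordinates
$w_1^3,\dots,w_l^3,w_{l+1},\dots,w_3$. A local equation for $Z$ is a power series
in these coordinates, whose leading form in $w_1,w_2,w_3$ is a smooth cubic. This
cubic must involve $w_1$, and can do so only through the monomial $w_1^3$. Hence
the equation of $Z$ has a nonzero linear term.
\end{proof}

\begin{theorem}\label{main}
The surface $X\subset\P^3$ has degree $4Nk$, and its singular locus consists of
exactly
\[
k^3\left(4N^2(N-1)+\tfrac49(N-1)^3\right)
\]
ordinary triple points.
\end{theorem}

\begin{proof}
Since $\rho^*\O(1)=\O(k)$ and $\O(1)^3=\frac1{12}$, the surface $X$ has degree
$4Nk$, and the map $\rho$ has degree $12k^3$. Let
$\hat\rho:\C^4\setminus\{0\}\to V$ be the map given by the four forms. At any
point of $\C^4\setminus\{0\}$, the values of the forms can be varied freely and
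independently. By generic smoothness, a general $\hat\rho$ is then transverse to
any given finite collection of smooth locally closed subvarieties of $V$.

\smallskip

We apply this to the smooth locus of $\hat Z$, and to the orbits lying over the
triple points of $Z$. By Proposition~\ref{count}, these cover $\hat Z$.
Transversality to the first shows that $X$ is smooth away from the preimages of
the triple points. Transversality to the orbits shows that $\rho$ is \'etale over
the triple points. Each of them therefore gives $12k^3$ ordinary triple points of
$X$, and the count follows from Proposition~\ref{count}.
\end{proof}

The norms from $\Z[\omega]$ are the integers $m^2+mn+n^2$, so this proves part
(i) of the Theorem in the introduction. Having only isolated singularities, the
surfaces $X$ are irreducible and normal.

\begin{example}
Table~\ref{values} lists the first cases with $k=1$, together with the integer
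part of the bound \eqref{upper}.
\end{example}

\begin{table}[ht]
\caption{Triple Points on the Surfaces $X$}\label{values}
\begin{tabular}{cccc}
$N$ & Degree & Triple Points & Upper Bound\\ \hline
$4$ & $16$ & $204$ & $266$\\
$7$ & $28$ & $1272$ & $1512$\\
$13$ & $52$ & $8880$ & $10018$\\
$16$ & $64$ & $16860$ & $18816$\\
$25$ & $100$ & $66144$ & $72600$\\ \hline
\end{tabular}
\end{table}

\section{Applications to Surfaces of Large Degree}

In terms of the degree $d=4Nk$, the number of triple points in
Theorem~\ref{main} is
\begin{equation}\label{ratio}
\frac5{72}\,d^3\left(1-\frac6{5N}+\frac3{10N^2}-\frac1{10N^3}\right)
\ \ge\ \left(\frac5{72}-\frac1{12N}\right)d^3.
\end{equation}
The construction is thus effective whenever $d/4$ has a large divisor which is a
norm prime to three.

\begin{corollary}\label{asymptotic}
For infinitely many $d$, we have $\mu_3(d)\ge\frac5{72}d^3-\frac13d^2$.
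Furthermore, for every $\epsilon>0$, the inequality
$\mu_3(d)\ge(\frac5{72}-\epsilon)d^3$ holds on a set of density one among the
multiples of four.
\end{corollary}

\begin{proof}
The first statement is \eqref{ratio} with $k=1$. For the second, recall that
every prime $q\equiv1\pmod3$ is a norm from $\Z[\omega]$. By \eqref{ratio}, it
suffices that $d/4$ be divisible by such a prime with $q\ge1/(12\epsilon)$. The
sum of the reciprocals of these primes diverges, so $\prod(1-1/q)=0$. The
integers divisible by none of them therefore have density zero.
\end{proof}

Together with \eqref{upper}, this completes the proof of the Theorem in the
introduction.

\begin{remark}
If other singularities are allowed, no restriction on the degree is needed. Given
$d\ge4$, take the largest $m$ prime to three with $4m^2\le d$. Adding $d-4m^2$
general planes to the surface $X$ for $N=m^2$ and $k=1$ gives a reduced surface
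of degree $d$ with $\frac5{72}d^3-O(d^{5/2})$ ordinary triple points.
\end{remark}

\begin{remark}
Two questions are left open. We do not know where $\limsup\mu_3(d)/d^3$ lies in
the interval from $\frac{15}{216}$ to $\frac{16}{216}$. Nor do we know whether
$\mu_3(d)/d^3$ converges, since our surfaces with only triple points all have
degree divisible by four.
\end{remark}

\end{document}
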